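\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Counting toric singularities with normalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\vol}{vol}
\newcommand{\hvol}{\widehat{\vol}}
\DeclareMathOperator{\pvol}{pvol}
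\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\vrt}{vert}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\calclayout

\begin{document}
\begin{abstract}
We count the toric singularities of dimension $d\geq 3$, $\QQ$-Gorenstein or not, which carry a klt boundary of normalized volume greater than $\epsilon$. The logarithm of their number is asymptotic to $c_d\,\epsilon^{-(d-2)/d}$ for some positive constant $c_d$. This sharpens the finiteness theorem of Moraga and S\"u{\ss} and removes its $\QQ$-Gorenstein hypothesis. We also bound the rank of the class group by the optimal power of the normalized volume. The upper bounds come from a version of the B\'ar\'any--Vershik theorem for arbitrary finite point sets. The existence of $c_d$ is proved by cutting and gluing convex cones, using recurrence in the space of lattices.
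\end{abstract}

\maketitle

\section{Introduction}

The normalized volume, introduced by Li~\cite{Li18}, is the basic invariant of the local theory of K-stability. One of its guiding principles is that a positive lower bound on the volume confines a klt singularity, up to degeneration, to a bounded family~\cite{HLQ23}. Toric singularities have no moduli, so for them boundedness means finiteness. Moraga and S\"u{\ss}~\cite{MS24} proved that, in each dimension, only finitely many $\QQ$-Gorenstein toric singularities have normalized volume greater than $\epsilon$. After further special cases~\cite{LMS22,Zhu23}, Xu and Zhuang~\cite{XZ24} established boundedness for all K-semistable log Fano cones with volume bounded below and coefficients in a finite set. See Han, Liu, and Qi~\cite{HLQ24} for more general coefficients.

These theorems are qualitative. Here we ask how many toric singularities there are, and we allow all of them. For any toric singularity $X$, put
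\[
\hvol(X):=\sup\{\hvol(X,\Delta)\mid \Delta\geq 0 \text{ is a $\QQ$-divisor and $(X,\Delta)$ is klt}\}.
\]
The boundary need not be torus invariant, and there is no condition on its coefficients. If $X$ is $\QQ$-Gorenstein, the supremum is attained at $\Delta=0$ and is the usual normalized volume. Let $\cT_d(\epsilon)$ be the number of isomorphism classes of $d$-dimensional toric singularities with $\hvol(X)>\epsilon$. For $d=2$ these are the cyclic quotients of order less than $4/\epsilon$, so their number grows polynomially. Our main result treats all other dimensions (see Section~\ref{sec:limit}).

\begin{introthm}\label{introthm:main}
For every $d\geq 3$ there is a constant $0<c_d<\infty$ such that
\[
\log \cT_d(\epsilon)=(c_d+o(1))\,\epsilon^{-\frac{d-2}{d}}\qquad\text{as }\epsilon\to 0.
\]
\end{introthm}

In the $\QQ$-Gorenstein case, the ray generators of the cone are the vertices of a $(d-1)$-dimensional lattice polytope of volume $O(1/\epsilon)$~\cite{MS24}. For this subclass, the order of magnitude of the logarithm can therefore be read off from the estimates of Arnold~\cite{Arn80}, B\'ar\'any--Pach~\cite{BP92}, and B\'ar\'any--Vershik~\cite{BV92} for the number of lattice polytopes. In general, the generators do not lie in a hyperplane. They are still vertices of a $d$-dimensional lattice polytope of volume $O(1/\epsilon)$, so finiteness persists, but those estimates give only the larger exponent $(d-1)/(d+1)$. The new assertions of Theorem~\ref{introthm:main} are the exact exponent for all toric singularities and the existence of the limit. We do not determine $c_d$, nor do we decide whether the Gorenstein singularities alone have the same growth constant.

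The same exponent governs the class group (see Section~\ref{sec:order}).

\begin{introcor}\label{introcor:rank}
For every $d\geq 3$ there is a constant $C_d$ such that every $d$-dimensional toric singularity satisfies
\[
\rank \Cl(X)\leq C_d\,\hvol(X)^{-\frac{d-2}{d}}.
\]
The exponent is optimal, already for Gorenstein singularities.
\end{introcor}

Both upper bounds follow from a statement in which no lattice appears. For a non-empty finite set $L\subset\RR^n$ of affine dimension $j$, define its \emph{spread} by
\[
\spr(L):=\frac{\vol_j(\conv L)}{\min\{\vol_j(\Sigma)\mid \Sigma\text{ is a $j$-simplex with vertices in }L\}},
\]
with $\spr(L)=1$ if $j=0$. A finite set is in \emph{convex position} if each of its points is a vertex of its convex hull. Let $\cp(L)$ be the number of subsets of $L$ in convex position.

\begin{introthm}\label{introthm:spread}
For every $n\geq 2$ there is a constant $C_n$ such that every non-empty finite set $L\subset \RR^n$ satisfies
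\[
\log\cp(L)\leq C_n\spr(L)^{\frac{n-1}{n+1}}.
\]
\end{introthm}

For subsets of $\ZZ^n$, this contains the bound of~\cite{BV92} for lattice polytopes in a box, and Andrews' bound on the number of vertices~\cite{And63}. The proof in~\cite{BV92} uses the integrality of the facet normals, which is not available here. The idea of bounding the number of vertices using only a lower bound on volumes of simplices goes back to Reisner, Sch\"utt, and Werner~\cite{RSW01}.

To prove that the limit exists, we take a family of cones realizing the upper limit and cut their boundaries into small patches. Automorphisms of the lattice move these patches, and a recurrence argument shows that their images almost fill a quadric cone. We then repeat the resulting pattern to build cones of every sufficiently small normalized volume, with almost no loss in the count.

Section~\ref{sec:prel} translates the problem into convex geometry and states the results that we quote. Section~\ref{sec:order} proves Theorem~\ref{introthm:spread}, Corollary~\ref{introcor:rank}, and the order of growth. Section~\ref{sec:patches} develops the cutting and gluing of patches, and Section~\ref{sec:limit} completes the proof of Theorem~\ref{introthm:main}.

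\section{Preliminaries}
\label{sec:prel}

In this section, we express $\hvol(X)$ in convex-geometric terms and collect the tools used later. We work over $\CC$ and fix
\[
d\geq 3,\qquad n=d-1,\qquad m=d-2,\qquad \alpha=\frac{m}{d}=\frac{n-1}{n+1}.
\]
Unless stated otherwise, $C$ denotes a positive constant depending only on the dimension, which may change from line to line. We write $|E|$ for the cardinality of a finite set or the Lebesgue measure of a subset of $\RR^m$.

\begin{definition}
Let $\Lambda\subset\RR^d$ be a lattice, with covolume $\det\Lambda$, and let $\sigma$ be a $d$-dimensional strictly convex rational polyhedral cone. The \emph{toric singularity} $X(\sigma)$ is the germ of $\Spec\CC[\sigma^\vee\cap\Lambda^*]$ at its torus fixed point. We write $v_\rho$ for the primitive ray generators and $D_\rho$ for the corresponding divisors. The torus invariant valuations centered at the fixed point are the monomial valuations $\wt_\xi$ with $\xi\in\operatorname{int}\sigma$. Their volumes are
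\begin{equation}\label{eq:volxi}
\vol(\wt_\xi)=d!\vol\{w\in\sigma^\vee\mid\langle w,\xi\rangle\leq 1\}=\int_{\sigma^\vee}e^{-\langle w,\xi\rangle}\,dw,
\end{equation}
where the measure gives $\Lambda^*$ covolume one.
\end{definition}

The normalized volume of a klt pair is $\hvol(X,\Delta)=\inf_v A_{X,\Delta}(v)^d\vol(v)$, where $v$ runs over the valuations centered at the closed point and $A_{X,\Delta}$ is the log discrepancy. A minimizer exists~\cite{Blu18} and is unique up to scaling~\cite{XZ21}. Hence, for a toric pair, it is torus invariant.

\begin{definition}
The \emph{polar volume} of a convex body $K\subset\RR^n$ is
\[
\pvol(K):=n!\min_{\chi\in\operatorname{int}K}\vol\big((K-\chi)^*\big),
\]
where $^*$ denotes the polar body.
\end{definition}

The polar volume is continuous and decreases when $K$ grows. The product $\pvol(K)\vol(K)$ is an affine invariant, and it is at most $C$ by the Blaschke--Santal\'o inequality.

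Call a real linear form $u$ \emph{admissible} for $\sigma$ if $0<u(v_\rho)\leq 1$ for all $\rho$. Choose linear coordinates $(s,x)\in\RR\times\RR^n$ with $s=u$. Then $\sigma=\cone(P):=\RR_{\geq0}(\{1\}\times P)$ for a polytope $P$, and the volume formula for a pyramid gives
\begin{equation}\label{eq:V}
V(\sigma,u):=\min_{\xi\in\operatorname{int}\sigma}u(\xi)^d\vol(\wt_\xi)=\det\Lambda\cdot\pvol(P).
\end{equation}
This link with polar bodies is the observation of~\cite{MS24}, building on~\cite{MSY06}. It is used for toric boundaries in~\cite[Appendix A]{LMZ26}. We check that other boundaries give nothing larger.

\begin{proposition}\label{prop:formula}
We have $\hvol(X(\sigma))=\sup\{V(\sigma,u)\mid u\text{ is admissible}\}$.
\end{proposition}

\begin{proof}
If $u$ is admissible and rational, then $\Delta_u=\sum(1-u(v_\rho))D_\rho$ is a toric klt boundary with $A_{X,\Delta_u}(\wt_\xi)=u(\xi)$. Thus $\hvol(X,\Delta_u)=V(\sigma,u)$. The inequality $\geq$ follows by continuity in $u$.

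Conversely, let $(X,\Delta)$ be klt, with normalized volume $c>0$. Near the fixed point, $r(\Delta-\sum D_\rho)=\operatorname{div}f$ for some integer $r>0$. After multiplying by a unit of the local ring, $f$ is a global section of $\cO(r\sum D_\rho)$. So it is a Laurent polynomial whose exponents $w$ satisfy $\langle w,v_\rho\rangle\geq -r$. Let $A(\xi)$ be the maximum of $-\langle w,\xi\rangle/r$ over these exponents. Then $A$ is sublinear, $A(v_\rho)\leq1$, and
\[
A(\xi)=A_{X,\Delta}(\wt_\xi)\geq c^{1/d}\vol(\wt_\xi)^{-1/d}\qquad(\xi\in\operatorname{int}\sigma).
\]
The right-hand side is positive and homogeneous of degree one. By~\eqref{eq:volxi} it has convex superlevel sets, so it is concave. The Hahn--Banach theorem gives a linear form $u\leq A$ which dominates it on $\operatorname{int}\sigma$. Thus $0\leq u(v_\rho)\leq1$ and $u(\xi)^d\vol(\wt_\xi)\geq c$. Finally, $u(v_\rho)=0$ is impossible, because $\vol(\wt_{\xi+tv_\rho})\to0$ as $t\to\infty$. Hence $u$ is admissible and $V(\sigma,u)\geq c$.
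\end{proof}

\begin{remark}\label{rem:shadow}
For a lattice $\Lambda\subset\RR\times\RR^n$, put
\[
L(\Lambda):=\{x/s\mid (s,x)\in\Lambda,\ 0<s\leq1\}\subset\RR^n.
\]
This set meets every bounded set in finitely many points. An $n$-dimensional polytope $P$ has its vertices in $L(\Lambda)$ exactly when $\cone(P)$ is rational and $s$ is admissible. Every $n$-simplex with vertices in $L(\Lambda)$ has volume at least $\det\Lambda/n!$. Consequently, if $K$ is bounded and convex and $L(\Lambda)\cap K$ affinely spans $\RR^n$, then
\begin{equation}\label{eq:spread}
\spr(L(\Lambda)\cap K)\leq n!\vol(K)/\det\Lambda.
\end{equation}
\end{remark}

The following fact is well known. We include the argument, since we count isomorphism classes of germs.

\begin{lemma}\label{lem:iso}
Two toric singularities are isomorphic if and only if an isomorphism of their lattices identifies their cones.
\end{lemma}

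\begin{proof}
Only one implication needs proof. Let $(\cO,\mathfrak m)$ be the local ring and take $j$ large. The torus acts faithfully on $\cO/\mathfrak m^j$, with one-dimensional weight spaces. An automorphism commuting with it rescales the monomials of the Hilbert basis of $\sigma^\vee$. For large $j$, the scaling factors satisfy a generating set of the relations among these monomials, so the automorphism belongs to the torus. Thus the torus is maximal in the linear algebraic group $\operatorname{Aut}(\cO/\mathfrak m^j)$. Maximal tori are conjugate. An isomorphism of germs therefore yields an isomorphism of character lattices matching the weights on $\mathfrak m/\mathfrak m^2$, and these weights generate $\sigma^\vee$.
\end{proof}

We end with five quoted results. The first three come from convexity and measure theory.

\begin{theorem}[Bronshtein~\cite{Bro76}]\label{thm:bronshtein}
For $n\geq2$ and $0<t\leq 1$, the non-empty compact convex subsets of the unit ball of $\RR^n$ admit a $t$-net, for the Hausdorff metric, with at most $\exp(Ct^{-(n-1)/2})$ elements.
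\end{theorem}

\begin{theorem}[{Alexandrov, see~\cite[Thm.~14.25]{Vil09}}]\label{thm:alexandrov}
Let $h\colon\RR^m\to\RR$ be convex. For almost every $y$ there is a positive semidefinite symmetric matrix $\nabla^2h(y)$ such that, as $v\to0$,
\begin{align*}
h(y+v)&=h(y)+\langle\nabla h(y),v\rangle+\tfrac12\langle\nabla^2h(y)v,v\rangle+o(|v|^2),\\
p&=\nabla h(y)+\nabla^2h(y)v+o(|v|)\quad\text{uniformly for }p\in\partial h(y+v).
\end{align*}
\end{theorem}

\begin{theorem}[{Vitali, see~\cite[Ch.~IV, Thm.~3.1]{Sak37}}]\label{thm:vitali}
Let $Y\subset\RR^m$ be any set. Suppose that for each $y\in Y$ we are given an origin-symmetric convex body $E_y$ and sets $y+rE_y$ for some arbitrarily small values of $r$. Then countably many pairwise disjoint sets among these cover almost all of $Y$.
\end{theorem}

The last two concern the space of lattices. We write $\lambda_1(\Lambda)$ for the length of a shortest non-zero vector of $\Lambda$.

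\begin{theorem}[{Kleinbock~\cite[Thm.~2.2]{Kle08}}]\label{thm:kleinbock}
There are $C,\kappa>0$, depending only on $d$, with the following property. Let $j\leq d$, let $\varphi\colon\RR^m\to\SL_j(\RR)$ be a polynomial map of degree at most two, let $\Lambda\subset\RR^j$ be a lattice of covolume one, and let $0<\varrho\leq1$. Assume that $\sup_{v\in[-1,1]^m}\|\varphi(v)w\|\geq\varrho^i$ whenever $w$ is the wedge product of $i\geq1$ independent vectors of $\Lambda$. Then, for all $t>0$,
\[
|\{v\in[-1,1]^m\mid\lambda_1(\varphi(v)\Lambda)<t\}|\leq C(t/\varrho)^{2\kappa}.
\]
\end{theorem}

\begin{theorem}[{Mixing, see~\cite[Prop.~2.2.1]{KM96}}]\label{thm:mixing}
Let $G$ be a finite product of groups $\SL_j(\RR)$ with $j\geq2$, and let $\mathcal X$ be the corresponding product of spaces of lattices of covolume one. Let $(a_R)_{R>0}$ be a diagonal one-parameter subgroup which is non-trivial in each factor. Let
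\[
G^+=\{g\in G\mid a_R^{-1}ga_R\to1\text{ as }R\to\infty\}
\]
be its expanding horospherical subgroup. If $B\subset G^+$ has positive Haar measure, $x\in\mathcal X$, and $O\subset\mathcal X$ is non-empty and open, then $a_RBx$ meets $O$ for all large $R$.
\end{theorem}

\section{Proof of the order of growth}
\label{sec:order}

In this section, we prove Theorem~\ref{introthm:spread} and deduce that $\log\cT_d(\epsilon)$ has order $\epsilon^{-\alpha}$. We begin with two properties of the spread.

\begin{lemma}\label{lem:spread}
Let $L$ be a finite set of affine dimension $j$. Then $|L|\leq\spr(L)+j$, and $\spr(L')\leq\spr(L)$ for every non-empty subset $L'\subset L$, of any dimension.
\end{lemma}

\begin{proof}
Start with a $j$-simplex and insert the other points of $L$ one at a time. This triangulates $\conv L$ into at least $|L|-j$ simplices, which gives the first claim. For the second, choose a minimal set of points of $L$ which, together with $L'$, spans the affine hull of $L$. Taking the iterated pyramid with these apexes multiplies the volumes of all convex sets in the affine hull of $L'$ by the same factor. It sends $\conv L'$ into $\conv L$, and simplices to simplices.
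\end{proof}

The next proof parametrizes a convex surface by nearest points, as in Dudley's approximation of convex bodies~\cite{Dud74}. We subdivide the surface until the nearby points of $L$ fall into a hyperplane.

\begin{proof}[Proof of Theorem~\ref{introthm:spread}]
If $L$ has dimension at most one, then $\cp(L)\leq(\spr(L)+2)^2$ by Lemma~\ref{lem:spread}. By this observation and induction on $n$, the claimed bound holds for sets which do not affinely span $\RR^n$.

Assume that $L$ spans. By John's theorem we may assume that $\conv L$ lies in the unit ball $B$ and has volume at least $1/C$. Put $\delta=\spr(L)^{-1/(n+1)}\leq1$. Every $n$-simplex with vertices in $L$ has volume at least $\delta^{n+1}/C$, and we must show that $\log\cp(L)\leq C\delta^{1-n}$.

By Theorem~\ref{thm:bronshtein}, it suffices to count the subsets in convex position whose convex hull is within distance $\delta^2$ of a fixed compact convex set $K_0\subset B$. Put $K=K_0+\delta^2B$. Each point of such a subset lies in $K$, and a supporting hyperplane at that point shows that it is within distance $2\delta^2$ of $\partial K$.

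Let $\pi$ be the nearest point projection from the boundary of $[-3,3]^n$ onto $\partial K$. It is surjective and $1$-Lipschitz. The vector $\mathbf n(w)=w-\pi(w)$ is an outer normal at $\pi(w)$ of length at least one, and
\[
0\leq\langle\mathbf n(w),\pi(w)-\pi(w')\rangle\leq\langle\mathbf n(w)-\mathbf n(w'),\pi(w)-\pi(w')\rangle\leq|w-w'|^2.
\]
Let $Q$ be an $(n-1)$-cube of side $r\geq\delta/2$ in a facet of $[-3,3]^n$, and let $L_Q$ be the set of points of $L$ within distance $2\delta^2$ of $\pi(Q)$. By the displayed inequality, $L_Q$ lies in a box with $n-1$ sides of length $Cr$ and one side of length $Cr^2$. If $L_Q$ spans $\RR^n$, it follows that
\begin{equation}\label{eq:local-spread}
\spr(L_Q)\leq C(r/\delta)^{n+1}.
\end{equation}

Subdivide the facets of $[-3,3]^n$ dyadically, stopping at a cube $Q$ as soon as its side $r_Q$ is at most $\delta$ or $L_Q$ does not span. Every terminal cube with $L_Q\neq\emptyset$ satisfies~\eqref{eq:local-spread}. Indeed, by Lemma~\ref{lem:spread} we may compare $L_Q$ with the spanning set attached to the parent of $Q$, or with $L$ if $Q$ is a whole facet.

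For each terminal cube, we claim that $\log\cp(L_Q)\leq C(r_Q/\delta)^{n-1}$. If $L_Q$ does not span, this follows from~\eqref{eq:local-spread} and the first paragraph. Otherwise $\delta/2<r_Q\leq\delta$, and $|L_Q|\leq C$ by Lemma~\ref{lem:spread}. The subsets being counted are determined by their intersections with the sets $L_Q$. Since the terminal cubes tile the boundary of $[-3,3]^n$, the logarithm of their number is at most
\[
C\sum_Q(r_Q/\delta)^{n-1}\leq C\delta^{1-n}.\qedhere
\]
\end{proof}

The next two lemmas pass between point sets and singularities.

\begin{lemma}\label{lem:produce}
Let $K\subset\RR^n$ be a convex body such that $L=L(\Lambda)\cap K$ affinely spans $\RR^n$. Then at least $\cp(L)/(|L|+1)^{2d}$ pairwise non-isomorphic toric singularities satisfy $\hvol(X)\geq\det\Lambda\cdot\pvol(K)$.
\end{lemma}

\begin{proof}
Adding a point outside the affine hull preserves convex position. So every subset in convex position extends to a spanning one by adding at most $d$ points of $L$. Hence there are at least $\cp(L)/(|L|+1)^d$ polytopes of dimension $n$ with vertices in $L$. Their cones satisfy the volume bound by Proposition~\ref{prop:formula}. A lattice automorphism is determined by the images of $d$ independent rational rays. By Lemma~\ref{lem:iso}, each isomorphism class thus occurs at most $|L|^d$ times.
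\end{proof}

\begin{lemma}\label{lem:box}
Assume that $\hvol(X(\sigma))>\epsilon$. Then there are an admissible form $u$ with $V(\sigma,u)>\epsilon$, an identification $\Lambda=\ZZ^d$, and integers $1\leq\gamma_1\leq\dots\leq\gamma_d$ such that $T=\sigma\cap\{u\leq1\}$ satisfies
\[
T\subset\prod_i[-\gamma_i,\gamma_i],\qquad \prod_i\gamma_i\leq C\vol(T),\qquad \vol(T)\leq C/\epsilon.
\]
\end{lemma}

\begin{proof}
Choose $u$ by Proposition~\ref{prop:formula}. The last inequality follows from~\eqref{eq:V} and the Blaschke--Santal\'o inequality. By John's theorem, $T$ lies in an ellipsoid of volume at most $C\vol(T)$. The width of this ellipsoid is a Euclidean norm on $\Lambda^*$. By Hermite's reduction theorem, $\Lambda^*$ has a basis along which the widths of $T$ have product at most $C\vol(T)$. Each width is at least one, because $T$ contains $0$ and $d$ independent lattice vectors. Round the widths up and order them.
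\end{proof}

\begin{theorem}\label{thm:order}
For all small $\epsilon$, we have $C^{-1}\epsilon^{-\alpha}\leq\log\cT_d(\epsilon)\leq C\epsilon^{-\alpha}$.
\end{theorem}

\begin{proof}
There are at most $(C/\epsilon)^d$ boxes in Lemma~\ref{lem:box}. Fix one of them and a closed orthant. Project the non-zero lattice points of the box in that orthant radially onto the simplex $\sum|x_i|/\gamma_i=d$. The projection moves points away from the origin, and lattice simplices have volume at least $1/d!$. So the resulting set has spread at most $d^d\prod\gamma_i\leq C/\epsilon$. The rays of $\sigma$ in the orthant give a subset in convex position. Applying Theorem~\ref{introthm:spread} in each of the $2^d$ orthants proves the upper bound.

For the lower bound we use Arnold's paraboloid~\cite{Arn80}. Take $\Lambda=\ZZ^d$, so that $L(\Lambda)=\ZZ^n$. For an integer $t\geq2$, the box $K_t=[0,t]^m\times[0,mt^2]$ has polar volume $t^{-d}\pvol(K_1)$. It contains the $(t+1)^m$ points $(p,|p|^2)$ with $p\in\{0,\dots,t\}^m$, and every subset of these is in convex position. Now apply Lemma~\ref{lem:produce}.
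\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:rank}]
Choose $u$ with $V(\sigma,u)\geq\hvol(X)/2$, and let $L$ be the vertex set of the polytope in~\eqref{eq:V}. By~\eqref{eq:spread}, Lemma~\ref{lem:spread}, and the Blaschke--Santal\'o inequality, $\spr(L)\leq C/\hvol(X)$. Since $\cp(L)=2^{|L|}$ and $\rank\Cl(X)=|L|-d$, the bound follows from Theorem~\ref{introthm:spread}. The cone over all the points $(p,|p|^2)$ in the previous proof is Gorenstein, has $(t+1)^m$ rays, and has normalized volume at least $t^{-d}/C$. So the exponent is optimal.
\end{proof}

\section{Patches on convex bodies}
\label{sec:patches}

In this section, we describe the pieces into which polytopes will be cut. Write the points of $\RR^d$ as $(s,p,z)\in\RR\times\RR^m\times\RR$, and identify $\RR^n$ with the hyperplane $s=1$. A linear map $g$ which preserves $s$ acts affinely on $\RR^n$ and satisfies $L(g\Lambda)=gL(\Lambda)$. For $x=(p,z)\in\RR^n$, $y\in\RR^m$, and a convex body $K$, put
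\[
\ell_x(y)=\langle p,y\rangle+z,\qquad h_K(y)=\max_{x\in K}\ell_x(y),\qquad q(y)=\tfrac12|y|^2.
\]
The face of $K$ with outer normal $(y,1)$ consists of the points $(p,h_K(y)-\langle p,y\rangle)$ with $p\in\partial h_K(y)$. We will often use the identity
\begin{equation}\label{eq:power}
\ell_x(y)-q(y)=\big(z+\tfrac12|p|^2\big)-\tfrac12|y-p|^2.
\end{equation}

With respect to blocks of sizes $1,m,1$, let $\bN$, $\bN^-$, and $\bM$ be the groups of block lower unitriangular, block upper unitriangular, and block diagonal matrices in $\GL_d(\RR)$. Define $a_r\in\bM$ and a homomorphism $U\colon\RR^m\to\bN$ by
\[
a_r(s,p,z)=(s,rp,r^2z),\qquad U(y)(s,p,z)=\big(s,\ p-sy,\ z+\langle p,y\rangle-sq(y)\big).
\]
The maps $U(y)$ and $r^{-1}a_r$ preserve the quadratic form $2sz+|p|^2$, and $a_rU(y)a_r^{-1}=U(ry)$. The group $\bM$ normalizes $\bN$ and commutes with $a_r$. Moreover, $a_r^{-1}ga_r\to1$ for $g\in\bN^-$ as $r\to0$, and for $g\in\bN$ as $r\to\infty$, uniformly on compact sets.

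\begin{definition}
Let $0<\eta<1$. An \emph{$\eta$-patch} is a finite, possibly empty, set $W\subset\RR^n$ such that every $x=(p,z)\in W$ has a \emph{witness} $y\in\RR^m$. This means that $\ell_x(y)>\ell_{x'}(y)$ for all other $x'\in W$, and that
\begin{equation}\label{eq:patch}
|y|_\infty<1+\eta,\qquad|p-y|<\eta,\qquad\big|z+\tfrac12|p|^2\big|<\eta^2.
\end{equation}
Let $Z_\eta(\Lambda)$ be the number of $\eta$-patches contained in $L((1+\eta)^{-1}\Lambda)$.
\end{definition}

\begin{lemma}\label{lem:patch}
The following statements hold for all lattices $\Lambda$.
\begin{enumerate}
\item If $\eta<\eta'$, then $Z_{\eta'}(g\Lambda)\geq Z_\eta(\Lambda)$ for all $g$ in an open neighborhood $\cO(\eta,\eta')$ of $1\in\GL_d(\RR)$ which does not depend on $\Lambda$.
\item If finitely many cubes $y_i+(1+5\eta)r_i[-1,1]^m$ have disjoint interiors and lie in $[-R,R]^m$, then
\[
Z_\eta(a_R^{-1}\Lambda)\geq\prod_iZ_\eta\big(a_{r_i}^{-1}U(y_i)\Lambda\big).
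\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard $(x,y)$ as the point $x$ together with the hyperplane through it with normal $(y,1)$. The group $\GL_d(\RR)$ acts projectively on such flags. The flags satisfying~\eqref{eq:patch} for $\eta$ form a relatively compact subset of the open set defined by~\eqref{eq:patch} for $\eta'$. On a bounded region, a map $g$ close to $1$ preserves the property of lying strictly below one of these hyperplanes. On the cone over that region, it multiplies $s$ by a factor close to one. Hence it maps the patches counted by $Z_\eta(\Lambda)$ injectively to patches counted by $Z_{\eta'}(g\Lambda)$.

(2) Choose a patch for each factor, and let $W_i$ be its image under $U(y_i)^{-1}a_{r_i}$. Each $x=(p,z)\in W_i$ is the unique maximizer of $\ell_x(y)$ in $W_i$ for some $y$ with
\[
|y-y_i|_\infty<(1+\eta)r_i,\qquad|p-y|<\eta r_i,\qquad\big|z+\tfrac12|p|^2\big|<\eta^2r_i^2.
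\]
For $x'=(p',z')\in W_j$ with $j\neq i$, we have $|y-p'|>3\eta(r_i+r_j)$. By~\eqref{eq:power},
\[
\ell_{x'}(y)-q(y)<\eta^2r_j^2-\tfrac92\eta^2(r_i+r_j)^2<-\tfrac32\eta^2r_i^2<\ell_x(y)-q(y).
\]
Thus $a_R^{-1}\bigcup W_i$ is an $\eta$-patch. The union determines $W_i$ as the set of its points whose $p$-coordinate lies in the interior of the $i$-th cube.
\end{proof}

For the rest of this section, fix a convex body $K\subset\RR^n$. We identify the open upper and lower hemispheres of $S^{n-1}$ with two copies of $\RR^m$, by sending $y$ to the direction of $(y,\pm1)$. We give definitions and arguments for the upper hemisphere, with $h=h_K$. For the lower hemisphere, one first applies the reflection $z\mapsto-z$, which is then included in the map $F_y$ below.

\begin{definition}
A direction $y$ is \emph{regular} if the expansions of Theorem~\ref{thm:alexandrov} hold at $y$ and $\nabla^2h(y)$ is positive definite. In this case, put $A_y=(\nabla^2h(y))^{-1/2}$ and
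\begin{align*}
E(y,r)&=y+rA_y[-1,1]^m,\\
F_y(s,p,z)&=\big(s,\ A_y(p-s\nabla h(y)),\ z+\langle p,y\rangle-sh(y)\big).
\end{align*}
For $\omega\subset S^{n-1}$ and a polytope $P$, let $\vrt_\omega(P)$ be the set of vertices which are the unique maximizer on $P$ of some direction in $\omega$.
\end{definition}

By construction, the function
\begin{equation}\label{eq:blowup}
h_{a_r^{-1}F_yK}(v)=r^{-2}\big(h(y+rA_yv)-h(y)-r\langle\nabla h(y),A_yv\rangle\big)
\end{equation}
tends to $q(v)$ as $r\to0$, uniformly on bounded sets.

\begin{lemma}\label{lem:cut}
Let $y$ be regular and $0<\eta<1$. For every sufficiently small $r$, and every polytope $P$ close enough to $K$ in terms of $r$, the set $a_r^{-1}F_y\vrt_{E(y,r)}(P)$ is an $\eta$-patch.
\end{lemma}

\begin{proof}
Put $\tau=\eta^2/5$ and $P'=a_r^{-1}F_yP$. By~\eqref{eq:blowup} we may assume $|h_{P'}-q|\leq\tau$ on $[-2,2]^m$. Each point $x=(p,z)$ of our set is the unique maximizer on $P'$ for some $v\in[-1,1]^m$. The function $\ell_x-q$ is at least $-\tau$ at $v$, and at most $\tau$ on $[-2,2]^m$. Moving from $v$ towards $p$ in~\eqref{eq:power} gives $|p-v|\leq2\sqrt\tau<\eta$, and then $|z+\frac12|p|^2|\leq\tau$.
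\end{proof}

\begin{lemma}\label{lem:cell}
Let $g_0\in\GL_d(\RR)$. For almost every regular $y$ there is a factorization $F_yg_0=\beta_y\mu_y\nu_y$ with $\beta_y\in\bN^-$, $\mu_y\in\bM$, and $\nu_y\in\bN$.
\end{lemma}

\begin{proof}
By Gaussian elimination, an invertible matrix $g$ has such a factorization if $g_{dd}\neq0$ and $(g^{-1})_{11}\neq0$. For $g=F_yg_0$, these two entries have the form
\[
z+\langle p,y\rangle-sh(y)\qquad\text{and}\qquad c_0+\langle c_1,\nabla h(y)\rangle+c_2\big(h(y)-\langle\nabla h(y),y\rangle\big),
\]
where $(s,p,z)$ and $(c_0,c_1,c_2)$ are fixed non-zero vectors. Along the regular set, their derivatives are $p-s\nabla h(y)$ and $\nabla^2h(y)(c_1-c_2y)$. The map $\nabla h$ is injective on the regular set. So each of the two functions is either a non-zero constant or has at most one critical point there. A density point of its zero set would be a critical point, so the zero set is null.
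\end{proof}

Finally, we show that the non-regular directions are negligible. The covering content in the next lemma is a variant of Oberlin's affine measure~\cite{Obe03}.

\begin{lemma}\label{lem:negligible}
Let $\omega\subset S^{n-1}$ be a closed set whose regular directions form a null set. Then the union of the faces of $K$ with outer normal in $\omega$ can be covered by finitely many bounded open convex sets $B_j$ with $\sum\vol(B_j)^\alpha$ arbitrarily small.
\end{lemma}

\begin{proof}
Define the \emph{content} of a set as the infimum of $\sum\vol(B_j)^\alpha$ over its countable covers by bounded open convex sets. It is countably subadditive. Our union of faces is compact, so it suffices to prove that it has content zero. We show this for the faces with normals $(y,1)$, $y\in Y$, where $Y\subset\RR^m$ is any set whose regular points form a null set. This handles both hemispheres. It also handles the equator, which is a null set in the charts obtained by permuting the coordinates.

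Every $w\in\RR^m$ is uniquely of the form $w=y(w)+p(w)$ with $p(w)\in\partial h(y(w))$. Indeed, $y(w)$ is the minimizer of $h(y)+\frac12|y-w|^2$. The maps $y(w)$ and $p(w)$ are $1$-Lipschitz, by the monotonicity of $\partial h$. Let $x(w)\in K$ be the point with $p$-coordinate $p(w)$ and normal $(y(w),1)$. Convexity gives
\begin{equation}\label{eq:minty}
0\leq h(y(w))-\ell_{x(w')}(y(w))\leq\langle y(w')-y(w),\,p(w')-p(w)\rangle.
\end{equation}
Thus $x$ maps a ball of radius $r$ into a convex set of volume at most $Cr^d$, which has content at most $Cr^m$. In particular, $x$ maps null sets to sets of content zero.

It remains to treat $x(G)$ for a bounded set $G$ with $y(G)\subset Y$. At almost every $w\in G$ the derivatives $Dy$ and $Dp$ exist, and one of them is singular. Indeed, by the area formula, the preimage of a null set under $y$ meets $\{\det Dy\neq0\}$ in a null set. So at almost every point of $G$ with $\det Dy\neq0$, Theorem~\ref{thm:alexandrov} applies at $y(w)$ with a singular Hessian, and $Dp=\nabla^2h\cdot Dy$ is singular.

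At such a point $w$, the quadratic form $\langle Dy\,v,Dp\,v\rangle$ is positive semidefinite, is at most $|v|^2$, and vanishes at some unit vector. Fix $M>1$. Let $E$ be the ellipsoid with semi-axis $M$ along that vector and all other semi-axes equal to $1$. The form is at most $1$ on $E$. For small $r$, the set $p(w+rE)$ lies in a convex set of measure at most $2r^m|E|$, because $|\det Dp|\leq1$. Moreover, the right-hand side of~\eqref{eq:minty} is at most $2r^2$ for $w'\in w+rE$. Hence $x(w+rE)$ has content at most
\[
(4|E|r^d)^\alpha\leq CM^{\alpha-1}|rE|.
\]
By Theorem~\ref{thm:vitali}, disjoint sets $w+rE$ of this kind, of diameter at most one, cover almost all of $G$. Their total measure is bounded independently of $M$. Letting $M\to\infty$ shows that $x(G)$ has content zero.
\end{proof}

\section{Existence of the limit}
\label{sec:limit}

In this section, we prove Theorem~\ref{introthm:main}. Put
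\[
c_d:=\limsup_{\epsilon\to0}\epsilon^\alpha\log\cT_d(\epsilon).
\]
This number is positive and finite by Theorem~\ref{thm:order}. We must show that the lower limit is at least $c_d$. We first concentrate an extremal family near a single convex body.

\begin{lemma}\label{lem:extremal}
There are a convex body $K\subset\RR^n$, a matrix $g_0\in\GL_d(\RR)$, lattices $\Lambda_k=\bigoplus_i\gamma_{k,i}^{-1}\ZZ$ with $0<\gamma_{k,1}\leq\dots\leq\gamma_{k,d}$, and finite sets $\cP_k$ of $n$-dimensional polytopes with vertices in $L(g_0\Lambda_k)$, with the following properties. The members of $\cP_k$ converge uniformly to $K$, the covolumes $\delta_k=\det(g_0\Lambda_k)$ tend to zero, the numbers $\delta_k^\alpha\log|\cP_k|$ are bounded, and
\[
\liminf_k\delta_k^\alpha\log|\cP_k|\geq c_d\pvol(K)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Choose $\epsilon_k\to0$ realizing the upper limit, and represent each singularity counted by $\cT_d(\epsilon_k)$ as in Lemma~\ref{lem:box}. Losing a factor polynomial in $1/\epsilon_k$, we may assume that they all have the same box. Rescale it to $[-1,1]^d$, so that $\ZZ^d$ becomes a lattice $\Lambda_k$ of the stated form. The truncated cones now have volume at least $1/C$. Hence the pairs $(u,\sigma\cap\{u=1\})$ lie in a fixed compact metric space, by Blaschke's selection theorem.

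Divide that space into at most $1/\epsilon_k$ parts whose diameters tend to zero, and keep the most populated part. After passing to a subsequence, the retained pairs converge uniformly. Choose $g_0$ taking the limiting truncated cone to $\cone(K)\cap\{s\leq1\}$ for a convex body $K$. Let $\cP_k$ consist of the sections $g_0\sigma\cap\{s=1\}$ of the retained cones. Then $\log|\cP_k|=(c_d+o(1))\epsilon_k^{-\alpha}$.

In the new coordinates, the forms $u$ converge uniformly to $s$. After scaling $\Lambda_k$ by a factor $1+o(1)$, all vertices therefore lie in $L(g_0\Lambda_k)$. By~\eqref{eq:V} and continuity, $\delta_k\pvol(K)\geq(1-o(1))\epsilon_k$, which gives the displayed inequality. Finally, Theorem~\ref{introthm:spread} and~\eqref{eq:spread} show that $\delta_k^\alpha\log|\cP_k|$ is bounded. Since $|\cP_k|\to\infty$, this forces $\delta_k\to0$.
\end{proof}

We fix these data, and discard the null set of regular directions for which Lemma~\ref{lem:cell} fails. Passing to a subsequence, we assume that $\gamma_{k,l}/\gamma_{k,i}$ converges whenever $l<i$. Divide $\{1,\dots,d\}$ into intervals, called \emph{clusters}, by grouping $l$ and $i$ together when this limit is positive. For each cluster $I$, the lattices $\Lambda_k\cap\RR^I$, rescaled to covolume one, converge to a lattice $\Lambda_I$.

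Let $\Gamma\subset\GL_d(\RR)$ be the group of limits of convergent sequences $(g_k)$ with $g_k\Lambda_k=\Lambda_k$. The elementary matrix with entry $c$ in position $(i,l)$ preserves $\Lambda_k$ exactly when $c\in(\gamma_{k,l}/\gamma_{k,i})\ZZ$. It follows that $\Gamma$ contains every matrix which is block lower triangular with respect to the clusters, and whose diagonal blocks have determinant one and preserve the lattices $\Lambda_I$.

The next lemma says that $\Gamma$ moves small pieces of $\partial K$ to almost every position. The difficulty is that the elements $\nu_y$ form a null subset of $\bN$, and $K$ has no smoothness beyond convexity. We use a contraction inequality in the manner of Eskin, Margulis, and Mozes~\cite{EMM98}, and an expansion argument as in Shah~\cite{Sha96}.

\begin{lemma}\label{lem:recurrence}
Let $Y$ be a set of regular directions of positive outer measure, and let $\cO$ be a neighborhood of $1\in\GL_d(\RR)$. For almost every $\nu\in\bN$, there are arbitrarily small $r$ such that
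\[
a_r^{-1}\nu\in\cO\,a_r^{-1}\nu_y\,\Gamma\qquad\text{for some }y\in Y.
\]
\end{lemma}

\begin{proof}
For a lower triangular matrix $g$ with positive diagonal, let $g_I$ be its diagonal block on the cluster $I$, rescaled to determinant one. Call $I$ \emph{active} if $|I|\geq2$ and $I$ contains $1$ or $d$. On the other clusters, $(a_r^{-1}\nu)_I=1$ for all $r$ and all $\nu\in\bN$. Let $G$ be the product of the groups $\SL(\RR^I)$ over the active clusters, embedded block diagonally. Let $\mathcal X$ be the corresponding product of spaces of lattices, and write $[g]=(g_I\Lambda_I)_I\in\mathcal X$. By the description of $\Gamma$, for $\nu,\nu'\in\bN$ and $g\in G$,
\begin{equation}\label{eq:lift}
[a_r^{-1}\nu]=g[a_r^{-1}\nu']\quad\Longrightarrow\quad a_r^{-1}\nu\in g\,a_r^{-1}\nu'\,\Gamma.
\end{equation}
If no cluster is active, this proves the lemma. Otherwise, we claim that there are $r_j\to0$ and $y_j\in Y$ such that $[a_{r_j}^{-1}\nu_{y_j}]$ converges in $\mathcal X$.

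The claim suffices. The group $\bN$ maps onto the expanding horospherical subgroup of $((a_R)_I)_I$ in $G$. Let $O$ be a small open neighborhood of the limit point. By Theorem~\ref{thm:mixing}, for each $j_0$ the set of $\nu$ such that $[a_{r_j}^{-1}\nu]\notin O$ for all $j\geq j_0$ is null. So almost every $\nu$ satisfies $[a_{r_j}^{-1}\nu]\in O$ for infinitely many $j$, and~\eqref{eq:lift} gives the lemma. We prove the claim in three steps.

\emph{Step 1: approximation by a unipotent orbit.}
By countable subadditivity, we may assume that $Y$ is a bounded subset of one chart and that $\beta_y$ is bounded on $Y$. Choose a value $(A,\mu)$ of $(A_y,\mu_y)$ such that each of its neighborhoods has a preimage in $Y$ of positive outer measure. Put
\[
U_0(v)=\mu^{-1}U(A^{-1}v)\mu\in\bN.
\]
For regular $y$ and $y'=y+rv$, the map $a_r^{-1}F_{y'}F_y^{-1}a_r$ sends $(p,z)\in\RR^n$ to
\[
\Big(A_{y'}A_y^{-1}p-A_{y'}\frac{\nabla h(y')-\nabla h(y)}{r},\ \ z+\langle p,A_y^{-1}v\rangle-\frac{h(y')-h(y)-r\langle\nabla h(y),v\rangle}{r^2}\Big).
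\]
By Theorem~\ref{thm:alexandrov}, this is close to $U(A^{-1}v)$ if $A_y$ and $A_{y'}$ are close to $A$, $|v|_\infty\leq1$, and $r$ is small in terms of $y$. Also $a_r^{-1}\beta_ya_r\to1$ uniformly on $Y$. Hence, for any neighborhood $\mathcal V$ of $1$ in $\bN$, we can shrink $Y$, keeping positive outer measure, and find $r_*>0$ such that
\begin{equation}\label{eq:approx}
a_r^{-1}\nu_{y'}\nu_y^{-1}a_r\in\mathcal V\,U_0(v)\qquad\text{if } y,\,y'=y+rv\in Y,\ |v|_\infty\leq1,\ r<r_*.
\end{equation}
We will choose $\mathcal V$ in Step 3. In the rest of this proof, constants may depend on $U_0$, but not on $R$ or $\mathcal V$.

\emph{Step 2: a contraction inequality.}
Let $I$ be active. If $I=\{1,\dots,d\}$, let $H$ be the conjugate by $\mu^{-1}$ of the identity component of the orthogonal group of $2sz+|p|^2$. Otherwise, let $H=\SL(\RR^I)$. In both cases $H$ has a simple Lie algebra and contains $(a_R)_I$, and the expanding horospherical subgroup of $(a_R)_I$ in $H$ is $U_0(\RR^m)_I$. Moreover, $H$ fixes no non-zero vector of $\bigwedge^i\RR^I$ for $0<i<|I|$.

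In these representations, the $U_0$-fixed vectors lie in the sum of the positive weight spaces of $(a_R)_I$. Otherwise, some $U_0$-fixed weight vector would have weight at most zero. By the Poincar\'e--Birkhoff--Witt theorem, it would generate a subrepresentation with no positive weights. The weights of that subrepresentation sum to zero, so $(a_R)_I$ would act trivially on it. By simplicity, so would $H$, a contradiction.

For $w\neq0$, the span of the vectors $U_0(v)_Iw$ with $v\in[-1,1]^m$ is $U_0$-invariant, because $U_0$ is polynomial. It contains a non-zero fixed vector, because $U_0$ is unipotent. So some $U_0(v)_Iw$ has a non-zero component of positive weight. By compactness of the unit sphere, there is $\kappa'>0$ with
\[
\sup_{v\in[-1,1]^m}\|(a_RU_0(v))_Iw\|\geq C^{-1}R^{\kappa'}\|w\|\qquad(R\geq1).
\]
By Minkowski's theorem, a wedge product of $i$ independent vectors of a lattice $\Lambda$ has norm at least $\lambda_1(\Lambda)^i/C$. Therefore Theorem~\ref{thm:kleinbock} applies with $\varrho=\min\{1,C^{-1}R^{\kappa'/d}\lambda_1(\Lambda)\}$. Define $f\colon\mathcal X\to\RR$ as the sum of $\lambda_1^{-\kappa}$ over the active clusters. Integrating the estimate of that theorem, we obtain
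\begin{equation}\label{eq:contraction}
\int_{[-1,1]^m}f([a_RU_0(v)g])\,dv\leq CR^{-\kappa\kappa'/d}f([g])+C.
\end{equation}

\emph{Step 3: descent through the scales.}
Let $R$ be a large integer. Choose $\mathcal V$ so that $a_R\mathcal Va_R^{-1}$ lies in a fixed compact neighborhood of $1$, and shrink $Y$ so that~\eqref{eq:approx} holds. Put $r_j=R^{-j}$, and consider only $j$ with $r_j<r_*$. Let $\mathcal Q_j$ be the set of half-open cubes of the grid $r_j\ZZ^m$ which meet $Y$. For $Q\in\mathcal Q_j$, choose $y_Q\in Q\cap Y$ and put $g_Q=a_{r_j}^{-1}\nu_{y_Q}$.

Let $Q'\in\mathcal Q_{j+1}$ be contained in $Q$. Write $y_{Q'}=y_Q+r_jv'$, and let $y_Q+r_jv$ be any point of $Q'$. By~\eqref{eq:approx},
\[
g_{Q'}\in(a_R\mathcal Va_R^{-1})\,U_0(R(v'-v))\,a_RU_0(v)\,g_Q.
\]
Since $|R(v'-v)|_\infty\leq1$, we get $f([g_{Q'}])\leq Cf([a_RU_0(v)g_Q])$. Integrate over $Q'$, sum over $Q'\subset Q$, and use~\eqref{eq:contraction}. If $R$ was chosen large enough, then
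\[
\sum_{Q'\subset Q}|Q'|\,f([g_{Q'}])\leq|Q|\big(\tfrac12f([g_Q])+C\big).
\]
As $Y$ is bounded, the sums $\sum_{Q\in\mathcal Q_j}|Q|f([g_Q])$ are bounded in $j$. On the other hand, $\sum_{Q\in\mathcal Q_j}|Q|$ is at least the outer measure of $Y$. So each $\mathcal Q_j$ contains a cube $Q$ with $f([g_Q])$ bounded independently of $j$. Mahler's compactness criterion proves the claim.
\end{proof}

To take limits of many counts at once, we fix a non-principal ultrafilter $\cU$ on the indices $k$. For $\omega\subset S^{n-1}$, $g\in\GL_d(\RR)$, and a regular direction $y$, put
\begin{align*}
e(\omega)&=\lim_\cU\delta_k^\alpha\log|\{\vrt_\omega(P)\mid P\in\cP_k\}|,\\
b_\eta(g)&=\lim_\cU\delta_k^\alpha\log Z_\eta(g\Lambda_k),\qquad\qquad \theta(y)=\liminf_{r\to0}\frac{e(E(y,r))}{(2r)^m}.
\end{align*}
We allow $b_\eta$ and $\theta$ to be infinite. The function $e$ is finite and finitely subadditive, and
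\begin{equation}\label{eq:S}
S:=e(S^{n-1})\geq c_d\pvol(K)^{-\alpha}.
\end{equation}
By Lemma~\ref{lem:patch}(1) and the definition of $\Gamma$, we have
\begin{equation}\label{eq:invariance}
b_{\eta'}(g'g\gamma)\geq b_\eta(g)\qquad\text{for } g'\in\cO(\eta,\eta'),\ \gamma\in\Gamma.
\end{equation}

Fix $0<\eta<1/100$. We call a real number $c$ \emph{attainable for $\mu\in\bM$} if, for all $k$ in some set belonging to $\cU$, all sufficiently large $R$, and all $\nu\in\bN$,
\[
\delta_k^\alpha\log Z_{4\eta}(a_R^{-1}\nu\mu\Lambda_k)\geq c\,(1+40\eta)^{-m}(2R)^m.
\]
The following proposition turns small patches in the lattices $\Lambda_k$, with $k\to\infty$, into arbitrarily large patches in a single one of them.

\begin{proposition}\label{prop:attainable}
For almost every regular $y$, every $c<\theta(y)$ is attainable for $\mu_y$.
\end{proposition}

\begin{proof}
Suppose not. Numbers $c\leq0$ are always attainable. By countable subadditivity, there are a rational number $c>0$ and a set $Y$ of positive outer measure such that, for all $y\in Y$, we have $c<\theta(y)$ and $c$ is not attainable for $\mu_y$.

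By Lemma~\ref{lem:cut}, $b_\eta(a_r^{-1}F_yg_0)\geq e(E(y,r))\geq c(2r)^m$ for all small $r$. Shrinking $Y$, we may assume that the threshold for $r$ is uniform, that $\beta_y$ is bounded, and that all quotients $\mu_{y'}\mu_y^{-1}$ are as close to $1$ as we wish. Fix one of the values $\mu=\mu_{y'}$ with $y'\in Y$. Since
\[
a_r^{-1}F_yg_0=(a_r^{-1}\beta_ya_r)(\mu_y\mu^{-1})\,a_r^{-1}\mu\nu_y,
\]
inequality~\eqref{eq:invariance} gives $b_{2\eta}(a_r^{-1}\mu\nu_y)\geq c(2r)^m$ for all $y\in Y$ and all $r$ below a uniform threshold.

Apply Lemma~\ref{lem:recurrence} with $\cO=\mu^{-1}\cO(2\eta,3\eta)\mu$, and recall that $\mu$ normalizes $\bN$. By~\eqref{eq:invariance}, almost every $\nu\in\bN$ satisfies
\[
b_{3\eta}(a_r^{-1}\nu\mu)\geq c(2r)^m\quad\text{for some arbitrarily small } r.
\]
By Fubini's theorem, there is $\nu_0\in\bN$ such that this holds for $\nu=U(v)\nu_0$ for almost every $v\in\RR^m$. Given $R_0>0$, Theorem~\ref{thm:vitali} fills almost all of $(-R_0,R_0)^m$ with disjoint cubes $v+(1+15\eta)r[-1,1]^m$ for such pairs $(v,r)$. Applying Lemma~\ref{lem:patch}(2) to finite subfamilies gives
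\begin{equation}\label{eq:window}
b_{3\eta}(a_{R_0}^{-1}\nu_0\mu)\geq c\,(1+15\eta)^{-m}(2R_0)^m\qquad\text{for every }R_0>0.
\end{equation}

Because $\gamma_{k,l}/\gamma_{k,i}\leq1$ for $l<i$, every element of $\bN$ is the product of an element of $\bN$ with entries in $[0,1]$ and an element preserving $\Lambda_k$. Hence there is a compact set $\Omega\subset\bN$, independent of $k$, such that each lattice $\nu\mu\Lambda_k$ with $\nu\in\bN$ equals $\nu'\nu_0\mu\Lambda_k$ for some $\nu'\in\Omega$. Fix $R_0$ so large that $a_{R_0}^{-1}\Omega a_{R_0}\subset\cO(3\eta,4\eta)$. Then
\[
Z_{4\eta}(a_{R_0}^{-1}\nu\mu\Lambda_k)\geq Z_{3\eta}(a_{R_0}^{-1}\nu_0\mu\Lambda_k)\qquad\text{for all }\nu\in\bN\text{ and all }k.
\]
Now apply Lemma~\ref{lem:patch}(2) to a grid of equal cubes. For all $\nu$, $k$, and $R$, we get
\[
\log Z_{4\eta}(a_R^{-1}\nu\mu\Lambda_k)\geq\Big\lfloor\frac{R}{(1+20\eta)R_0}\Big\rfloor^m\log Z_{3\eta}(a_{R_0}^{-1}\nu_0\mu\Lambda_k).
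\]
Since $(1+15\eta)(1+20\eta)<1+40\eta$, this and~\eqref{eq:window} show that $c$ is attainable for $\mu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
Let $K_\eta$ be the closed $\eta$-neighborhood of $K$, and let $\lambda$ be the uniform probability measure on $S^{n-1}$. Put $\eta'=5\eta$, and let $\tau\in\bN$ act on $\RR^n$ as the translation $z\mapsto z+3\eta'^2$.

\emph{Step 1: cutting.}
For a regular direction $y$ and $r>0$, put
\[
\bar r=\frac{r}{1+6\eta'},\qquad\Phi=\tau^{-1}a_{\bar r}^{-1}F_y,\qquad c=\frac{e(E(y,r))-\eta\lambda(E(y,r))}{(2r)^m}.
\]
For almost every regular $y$, there are arbitrarily small $r$ such that:
\begin{enumerate}
\item[(a)] $c$ is attainable for $\mu_y$;
\item[(b)] $\tau^{-1}a_{\bar r}^{-1}\beta_ya_{\bar r}\tau\in\cO(4\eta,\eta')$;
\item[(c)] $|h_{a_{\bar r}^{-1}F_yK}-q|\leq\eta'^2$ on $[-2,2]^m$;
\item[(d)] $\Phi^{-1}$ maps every $\eta'$-patch into $K_\eta$.
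\end{enumerate}
Indeed, (b)--(d) hold for all small $r$. The ratio $\lambda(E(y,r))/(2r)^m$ has a positive limit, so $c<\theta(y)$ for some arbitrarily small $r$. Then (a) follows from Proposition~\ref{prop:attainable}.

By Theorem~\ref{thm:vitali}, disjoint sets $E_i=E(y_i,r_i)$ satisfying (a)--(d) cover almost all regular directions. We write $\bar r_i$, $\Phi_i$, and $c^{(i)}$ for the associated data. Apply Lemma~\ref{lem:negligible} to the complement of the union of their interiors, obtaining finitely many sets $B_j$. By compactness, for some $J$ these sets already cover all faces of $K$ with normal in
\[
\omega=S^{n-1}\setminus\bigcup_{i\leq J}\operatorname{int}E_i.
\]
For large $k$, they therefore cover $\vrt_\omega(P)$ for all $P\in\cP_k$.

If $L(g_0\Lambda_k)\cap B_j$ spans $\RR^n$, then Theorem~\ref{introthm:spread} and~\eqref{eq:spread} give
\[
\log\cp(L(g_0\Lambda_k)\cap B_j)\leq C\vol(B_j)^\alpha\delta_k^{-\alpha}.
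\]
If it does not span, it lies in the spanning set obtained by intersecting $L(g_0\Lambda_k)$ with a fixed large ball. By Lemma~\ref{lem:spread}, it is empty or has spread $O(1/\delta_k)$. The logarithm is then $o(\delta_k^{-\alpha})$, by Theorem~\ref{introthm:spread} in lower dimension or by the polynomial bound on a line. Thus $e(\omega)\leq C\sum\vol(B_j)^\alpha$, and we may assume that this is at most $\eta$. Subadditivity of $e$ now yields
\begin{equation}\label{eq:total}
\sum_{i\leq J}c^{(i)}(2r_i)^m\geq S-2\eta.
\end{equation}

\emph{Step 2: refining the lattice.}
Fix one index $k$ which works in (a) for all $i\leq J$, and for which the members of $\cP_k$ lie in $K_\eta$. For a positive integer $t$, put
\[
\Lambda^{(t)}=g_0a_t^{-1}\Lambda_k,\qquad L_t=L\big((1+\eta')^{-1}\Lambda^{(t)}\big)\cap K_\eta.
\]
The lattice $\Lambda^{(t)}$ has covolume $\delta_kt^{-d}$ and contains $g_0\Lambda_k$. So $L_t$ spans $\RR^n$, and $|L_t|=O(t^d)$ by~\eqref{eq:spread} and Lemma~\ref{lem:spread}. Using the factorization of $F_{y_i}g_0$, we can write
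\[
\Phi_i\Lambda^{(t)}=\big(\tau^{-1}a_{\bar r_i}^{-1}\beta_{y_i}a_{\bar r_i}\tau\big)\,a_{\bar r_it}^{-1}\,\nu\,\mu_{y_i}\Lambda_k
\]
for some $\nu\in\bN$ depending on $i$ and $t$. By (a), (b), and~\eqref{eq:total}, for all large $t$,
\begin{equation}\label{eq:count}
\sum_{i\leq J}\log Z_{\eta'}(\Phi_i\Lambda^{(t)})\geq\frac{S-2\eta}{(1+40\eta)^m(1+30\eta)^m}\,(\delta_kt^{-d})^{-\alpha}.
\end{equation}

\emph{Step 3: gluing.}
For each $i\leq J$, choose a patch counted by $Z_{\eta'}(\Phi_i\Lambda^{(t)})$, and let $W_i$ be its image under $\Phi_i^{-1}$. By (d), $W_i\subset L_t$. We claim that $\bigcup W_i$ is in convex position and determines each $W_i$.

Suppose that $E_i$ lies in the upper hemisphere, and let $\varphi=h_{a_{\bar r_i}^{-1}F_{y_i}K}$. Let $x$ be a point of the chosen patch. By~\eqref{eq:power}, \eqref{eq:patch}, and (c), the concave function $\ell_{\tau x}-\varphi$ is greater than $(3-\frac32-1)\eta'^2>0$ at a witness of $x$. On the boundary of the cube $(1+6\eta')[-1,1]^m$, it is less than $(3+1+1-8)\eta'^2<0$. Hence it is negative outside that cube. In the original coordinates, every $x\in W_i$ thus has two properties. First, $\ell_x<h_K$ outside $E_i$. Second, at some point of $E_i$, the function $\ell_x$ exceeds $h_K$ and all the other $\ell_{x'}$ with $x'\in W_i$.

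In particular, $\ell_x-h_K$ attains a positive maximum at some $y$. The $p$-coordinate of $x$ then belongs to $\partial h_K(y)$, so $x$ lies vertically above a point of $K$. By symmetry, the points coming from the lower hemisphere lie vertically below points of $K$, and hence satisfy $\ell_{x'}\leq h_K$ everywhere. So on $E_i$, all points of $W_j$ with $j\neq i$ satisfy $\ell_{x'}\leq h_K$. It follows that each point of $W_i$ is a vertex of the convex hull of the union. Moreover, $W_i$ consists exactly of those points of the union for which $\ell_x>h_K$ somewhere on $E_i$. The lower hemisphere is symmetric, so the claim holds.

Therefore $\log\cp(L_t)$ is at least the right-hand side of~\eqref{eq:count}. By Lemma~\ref{lem:produce}, up to an error $O(\log t)$, the same bound holds for the logarithm of the number of toric singularities with normalized volume at least
\[
\epsilon_t=(1+5\eta)^{-d}\,\delta_kt^{-d}\pvol(K_\eta).
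\]
Since $\epsilon_t\to0$ and $\epsilon_{t+1}/\epsilon_t\to1$, we conclude that
\[
\liminf_{\epsilon\to0}\epsilon^\alpha\log\cT_d(\epsilon)\geq\frac{(S-2\eta)\pvol(K_\eta)^\alpha}{(1+40\eta)^m(1+30\eta)^m(1+5\eta)^m}.
\]
As $\eta\to0$, the right-hand side tends to $S\pvol(K)^\alpha$, which is at least $c_d$ by~\eqref{eq:S}.
\end{proof}

\end{document}
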